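\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathscr S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\HH}{\mathrm H}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rmod}{\mathrm{mod}\text{-}}
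\newcommand{\ul}{\underline}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Perverse sheaves on symplectic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 20C20, 19A22, 32S55}

\begin{document}

\begin{abstract}
We describe the perverse sheaves, with integral or modular coefficients, on every symplectic quotient singularity $V/G$ stratified by stabilizers. They are the modules over a finite algebra built from the Milnor fibre of an invariant polynomial, and this algebra is derived equivalent to the Mackey algebra of the parabolic subgroups of $G$. When $V=\fh\oplus\fh^*$ they are the modules over the Mackey algebra itself. The case of the symmetric group is the theorem of Braden and Mautner on symmetric products of the plane. The description applies to exactly those quotients of complex representations for which a description by a finite algebra is possible.
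\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%

Let $\kk$ be a commutative Noetherian ring of finite global dimension, for instance $\Z$ or a field. Let $V$ be a finite-dimensional complex vector space and $G\subset\GL(V)$ a finite group. We call a subgroup $H\subset G$ \emph{parabolic} if it is the stabilizer of a vector, and we put $d_H=\dim_\C V^H$. The conjugacy classes of stabilizers define a stratification $\cS$ of the variety $V/G$. We write $\Perv_{\cS}(V/G,\kk)$ for the category of $\cS$-constructible perverse sheaves, and $\rmod R$ for the finitely generated right modules over a ring $R$.

For $\fS_n$ acting on $(\C^2)^n$, Braden and Mautner described this category by means of their Hilbert--Schur algebra.

\begin{theorem*}[{\cite[Theorem 1.2]{BM}}]
If $\kk$ is a field, then $\Perv_{\cS}(S^n(\C^2),\kk)$ is equivalent to the category of finite-dimensional $HS_\kk(n,n)$-modules.
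\end{theorem*}

Their projective objects come from the Hilbert scheme, a symplectic resolution of $S^n(\C^2)$. Such resolutions are rare. Among irreducible complex reflection groups $G\subset\GL(\fh)$, only $\fS_n$, $G(m,1,n)$ and $G_4$ give a quotient $(\fh\oplus\fh^*)/G$ that has one \cite{GK,Bel}. We extend the theorem to all $V/G$ that satisfy
\begin{equation}\label{gap}
d_H-d_K\ge 2\quad\text{for all parabolic subgroups } H\subsetneq K. \tag{$*$}
\end{equation}
This includes every symplectic quotient singularity: if $G$ preserves a symplectic form, then each $V^H$ is a symplectic subspace and each $d_H$ is even.

\begin{definition}\label{def:algebras}
A \emph{parabolic set} is a finite $G$-set with parabolic stabilizers. Let $\cB$ be the additive category whose objects are the parabolic sets and whose morphisms are virtual spans $X\leftarrow Z\to X'$ of parabolic sets, composed by fibre product. Let $\Omega=\coprod G/H$, with one $H$ from each conjugacy class of parabolic subgroups. The \emph{parabolic Mackey algebra} is
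\[\mu=\End_{\cB}(\Omega).\]
Choose a homogeneous $G$-invariant polynomial $f$ on $V$, of degree at least two, with no critical point other than $0$. (One always exists.) The augmented simplicial chain complex of its Milnor fibre is a bounded complex $A_f$ in $\cB$, and we put
\[\Lambda_f=\End_{K^b(\cB)}(A_f\times\Omega).\]
\end{definition}

We say that a real representation $U$ of $G$ is a \emph{half} of $V$ if $\dim_\R U^Q=\dim_\C V^Q$ for every subgroup $Q\subset G$. For example, any complex representation $\fh$, regarded as a real one, is a half of $\fh\oplus\fh^*$.

\begin{theorem}\label{thm:main}
Assume \eqref{gap}.
\begin{enumerate}
\item The ring $\Lambda_f$ is free of finite rank over $\Z$, and
\[\Perv_{\cS}(V/G,\kk)\simeq\rmod(\Lambda_f\otimes\kk).\]
\item There is an equivalence $D^b(\Perv_{\cS}(V/G,\kk))\simeq D^b(\rmod(\mu\otimes\kk))$.
\item If $V$ has a half, in particular if $V=\fh\oplus\fh^*$, then
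\[\Perv_{\cS}(V/G,\kk)\simeq\rmod(\mu\otimes\kk).\]
\end{enumerate}
\end{theorem}

Here are some special cases of (3).
\begin{enumerate}
\item[(a)] For $S^n(\C^2)$ the algebra $\mu\otimes\kk$ is Morita equivalent to $HS_\kk(n,n)$ (Proposition \ref{prop:HS}). This gives the theorem of \cite{BM}, now also over $\Z$.
\item[(b)] For any complex reflection group $G$, a perverse sheaf on $(\fh\oplus\fh^*)/G$ amounts to one $\kk$-module for each parabolic subgroup, with restriction, transfer and conjugation maps obeying the Mackey axioms. The Hilbert--Chow sheaf is replaced by a projective object whose endomorphism ring is the parabolic Burnside ring $\End_{\cB}(\pt)\otimes\kk$.
\item[(c)] If $\fh$ is the regular representation, every subgroup is parabolic. So the Mackey functors of any finite group are the perverse sheaves on a symplectic singularity.
\end{enumerate}

The next result shows that neither hypothesis in Theorem \ref{thm:main} can be dropped.

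\begin{theorem}\label{thm:sharp}
Let $\kk$ be a field.
\begin{enumerate}
\item $\Perv_{\cS}(V/G,\kk)$ is the module category of a finite-dimensional algebra if and only if \eqref{gap} holds.
\item If $G\subset\SL_2(\C)$ is the quaternion group of order $8$ and $\kk$ has characteristic $2$, then $\Perv_{\cS}(\C^2/G,\kk)$ is not equivalent to $\rmod(\mu\otimes\kk)$.
\item Assume \eqref{gap}, and let $\kk$ be algebraically closed of characteristic $p>0$. Suppose there is an equivalence $\rmod(\mu\otimes\kk)\simeq\Perv_{\cS}(V/G,\kk)$ sending each Mackey functor $M$ to a sheaf of generic rank $\dim M(G/1)$. Then the restriction of $V$ to a Sylow $p$-subgroup has a half. If $G$ is a $p$-group, the converse holds.
\end{enumerate}
\end{theorem}

The basic example where \eqref{gap} fails is the quotient of a Cartan subalgebra by the Weyl group. That case is governed by braid groups, and is studied in \cite{KS,KSSY}.

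\subsection{Structure of proof}
We construct a functor from algebra to geometry, show that it is an equivalence on the heart of a $t$-structure, and describe that heart by a tilting complex.

\subsubsection{Forgetting the transfers}
A module over $\mu\otimes\kk$ is the same as a \emph{Mackey functor}, an additive contravariant functor $M$ from $\cB$ to finitely generated $\kk$-modules. The points of $V/G$ are orbits, and orbits are parabolic sets. So $M$ defines a constructible sheaf $\ul M$ whose stalk at the orbit $O$ is $M(O)$. This construction, which goes back to Bredon \cite{Bre}, uses only the restriction maps of $M$.

For a parabolic subgroup $H$ and a $\kk$-module $N$, let $D_H^N$ be the Mackey functor $X\mapsto\Map(X^H,N)$. Call a bounded complex $E$ of Mackey functors \emph{perverse} if for all parabolic $H$
\begin{equation}\label{eq:perverse}
\HH^i(E(G/H))=0\ \text{ for } i>-d_H,\qquad \Hom(D_H^\kk,E[i])=0\ \text{ for } i<-d_H,
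\end{equation}
where $\Hom$ is taken in the derived category.

\begin{theorem}\label{thm:intrinsic}
For any $V$, the perverse complexes form the heart of a $t$-structure on the bounded derived category of Mackey functors, and $E\mapsto\ul E$ is an exact, fully faithful functor from this heart to $\Perv_{\cS}(V/G,\kk)$. If \eqref{gap} holds, it is an equivalence.
\end{theorem}

So under \eqref{gap} every perverse sheaf carries transfers, in an essentially unique way. It also follows that $\Perv_{\cS}(V/G,\kk)$ then depends only on $G$ and the function $Q\mapsto\dim V^Q$. The proof reduces to the objects $D_H^N$, whose sheaves are the pushforwards of constant sheaves on the subspaces $V^H$.

\subsubsection{Projective generators}
The $H$-fixed locus of the Milnor fibre of $f$ is a bouquet of spheres of dimension $d_H-1$. We deduce from this that $A_f\times\Omega$ is a tilting complex, and that it is a projective generator of the heart above. If $U$ is a half of $V$, its unit sphere can be used in place of the Milnor fibre. Each bouquet is then a single sphere, which forces the endomorphism ring to be $\mu$.

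\begin{remark}
The algebraic side of this argument has precedents. Hearts of $t$-structures on $G$-spectra defined by a dimension function were described by Wilson \cite{Wil} using ``isotropic slice spheres'', and our Moore complexes are a chain-level version of these. Burghardt, Hu, Kriz and Somberg \cite{BHKS} introduced perverse Mackey functors and proved that their derived categories agree with that of Mackey functors. Our tilting argument is close to the theory of endosplit resolutions and equivariant Moore spaces \cite{Ric2,Yal,Miller}, and equivariant Milnor fibres were studied by Wall \cite{Wall}. We prove the tilting statements directly, in the form that we need. The main new point is the comparison with perverse sheaves on the variety $V/G$.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:mackey} treats Mackey functors and computes extensions between the $D_H^N$. Section \ref{sec:sheaves} makes the corresponding computation for sheaves. The tilting complexes are constructed in Section \ref{sec:tilting}. Theorems \ref{thm:intrinsic} and \ref{thm:main} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Section \ref{sec:functors} expresses the equivalence by vanishing cycles and compares it with the constructions of \cite{BM}.

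%%%%%%%%%%%%%%%%%%%
\section{Mackey functors for parabolic subgroups}\label{sec:mackey}
%%%%%%%%%%%%%%%%%%%

\subsection{The Burnside category}
We recall the standard formalism; see \cite{TW} for the case in which all subgroups are allowed.

The intersection $G_v\cap G_w$ is the stabilizer of a general vector in the span of $v$ and $w$. Hence parabolic sets are closed under products and fibre products. The one-point set $\pt$ is parabolic, as $G=G_0$. The group $\cB(X,X')$ is free abelian on the isomorphism classes of transitive parabolic sets over $X\times X'$. A $G$-map $X\to X'$ defines an element of $\cB(X,X')$ through its graph. Disjoint union is the direct sum in $\cB$. Cartesian product is a symmetric monoidal structure in which every object is its own dual, the dual of a span being the reversed span. In particular a bounded complex $A$ in $\cB$ has a dual $A^\vee$.

Let $\Mack$ be the category of Mackey functors over $\kk$, and let $\cD=D^b(\Mack)$. Evaluation at $\Omega$ identifies $\Mack$ with $\rmod(\mu\otimes\kk)$. The functors $P_X=\cB(-,X)\otimes\kk$ are projective. If $B$ is a bounded complex in $\cB$ and $E$ is a complex of Mackey functors, we write $E(B)$ for the total complex. By Yoneda's lemma,
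\[\HH^n(E(B))=\Hom(P_B,E[n]).\]

Let $H$ be parabolic. The parabolic subgroups for the action of $H$ on $V$ are the parabolic subgroups of $G$ contained in $H$. Let $\cB_H$ be the corresponding category. Restriction $\res\colon\cB\to\cB_H$ and induction $\ind=G\times_H-$ are adjoint on both sides, since $G$-sets over $(\ind Z)\times X$ are the same as $H$-sets over $Z\times X$. Also $\ind\res X\cong X\times G/H$. Therefore
\[\Res_H M=M\circ\ind,\qquad \Ind_H M=M\circ\res\]
are exact biadjoint functors between Mackey functors for $G$ and for $H$. They induce biadjoint functors on the derived categories.

\subsection{Relation with the Hilbert--Schur algebra}

\begin{proposition}\label{prop:HS}
For $G=\fS_n$ and $V=(\C^2)^n$, the algebra $\mu\otimes\kk$ is Morita equivalent to $HS_\kk(n,n)$.
\end{proposition}

\begin{proof}
The parabolic subgroups are the Young subgroups. Sending a span $Z\to X\times X'$ to the pushforward of the constant sheaf $\C_Z$ defines a map $\cB(X,X')\to K_G(X\times X')$ that takes composition to convolution. Over an orbit in $X\times X'$ with stabilizer $\fS_\lambda$, it sends our basis to the Young permutation characters of $\fS_\lambda$. These form a $\Z$-basis of the character ring. Thus $\mu\cong K_G(\Omega\times\Omega)$. This is the ring $R_n$ of \cite[\S2.5]{BM}, and $R_n\otimes\kk$ is Morita equivalent to $HS_\kk(n,n)$ by \cite[\S2.6]{BM}.
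\end{proof}

\subsection{Fixed points}
Let $H$ be parabolic and put $W_H=N_G(H)/H$. Taking $H$-fixed points commutes with fibre products. So there is a symmetric monoidal additive functor $\phi^H\colon X\mapsto\Z[X^H]$ from $\cB$ to abelian groups, which sends a span $X\xleftarrow{a}Z\xrightarrow{b}X'$ to the map
\[x\mapsto\sum_{z\in Z^H,\ a(z)=x}b(z).\]
By definition $D_H^N=\Hom_\Z(\phi^H(-),N)$. Unless we say otherwise, $N$ is a finitely generated $\kk$-module.

Let $C^N$ be the Mackey functor $Z\mapsto\Map(Z^H,N)$ for the group $H$, so that
\[D_H^N=\Ind_H C^N.\]
A Mackey functor $M$ for $H$ that vanishes on all orbits other than $\pt$ is isomorphic to $C^{M(\pt)}$. Indeed, every basis element of $\cB_H(\pt,\pt)$ other than the identity factors through such an orbit, and so acts by zero. For the same reason $\Hom(C^N,C^{N'})=\Hom_\kk(N,N')$. Since $(G/K)^H$ is empty unless $K$ contains a conjugate of $H$, we find that
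\begin{equation}\label{eq:resD}
\begin{gathered}
\Res_K D_H^N=0\ \text{ unless $K$ contains a conjugate of $H$},\\
\Res_H D_H^N\cong C^{\Map(W_H,N)}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:ext}
Let $H$ and $K$ be parabolic subgroups.
\begin{enumerate}
\item If they are not conjugate, then $\Ext^n(D_H^\kk,D_K^N)=0$ for all $n$.
\item Evaluation on the characteristic function $\delta\in D_H^\kk(G/H)$ of the identity coset is an isomorphism $\Hom(D_H^\kk,D_H^N)\to D_H^N(G/H)$.
\item $\Ext^n(D_H^\kk,D_H^N)=0$ for $n=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two adjunctions give
\[\Ext^n(D_H^\kk,D_K^N)\cong\Ext^n(C^\kk,\Res_HD_K^N)\cong\Ext^n(\Res_KD_H^\kk,C^N).\]
By \eqref{eq:resD} this vanishes unless each of $H,K$ contains a conjugate of the other, which proves (1). For $K=H$ it equals $\Ext^n(C^\kk,C^{N'})$ with $N'=D_H^N(G/H)$. This proves (2), because the unit $C^\kk\to\Res_H\Ind_HC^\kk$ sends $1$ to $\delta$.

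For (3), let $Z$ be the union of the $H$-sets $H/Q$ over all parabolic $Q\subsetneq H$. We claim that
\[P_{Z\times Z}\xrightarrow{\ \mathrm{pr}_1-\mathrm{pr}_2\ }P_Z\longrightarrow P_{\pt}\longrightarrow C^\kk\longrightarrow0\]
is exact. Evaluate it on $X$. The module $P_{\pt}(X)$ has a basis of isomorphism classes of maps $O\to X$ with $O$ a transitive parabolic $H$-set. Such a map lifts to $X\times Z$ exactly when $O\ne\pt$, so the cokernel of $P_Z\to P_{\pt}$ is $C^\kk$. The kernel of $P_Z(X)\to P_{\pt}(X)$ is spanned by differences of two lifts of the same map, and two lifts define a map $O\to X\times Z\times Z$. This proves the claim. Finally $C^{N'}$ vanishes on $Z$ and on $Z\times Z$, so $\Ext^1$ and $\Ext^2$ vanish.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Perverse sheaves on $V/G$}\label{sec:sheaves}
%%%%%%%%%%%%%%%%%%%

\subsection{Stratification}
The vectors with stabilizer $H$ form the set
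\[V_H^\circ=V^H\smallsetminus\bigcup_{K\supsetneq H}V^K,\]
where $K$ runs over parabolic subgroups. It is connected, and $W_H$ acts freely on it. The quotient $\Sigma_H=V_H^\circ/W_H$ is a stratum of $\cS$, of dimension $d_H$. We write $j_H\colon\Sigma_H\to V/G$ for the inclusion.

Fix a $G$-invariant Hermitian metric. Near a point of $\Sigma_H$, the space $V/G$ is the product of $V^H$ and the cone $(V^H)^\perp/H$. So the usual formalism of perverse sheaves applies to $D^b_{\cS}(V/G,\kk)$; see \cite{BBD} and \cite[Chapter 3]{Achar}. A complex $\cF$ is perverse if, for each $H$, the complex $j_H^*\cF$ lies in degrees $\le-d_H$ and $j_H^!\cF$ lies in degrees $\ge-d_H$.

If \eqref{gap} holds, then $V_H^\circ$ is the complement of finitely many subspaces of real codimension at least four. It is then simply connected, and $\pi_1(\Sigma_H)=W_H$.

\subsection{The sheaf of a Mackey functor}
For $x\in V/G$ let $O_x\subset V$ be the corresponding orbit. If $y$ is close to $x$, each point of $O_y$ has a unique nearest point in $O_x$. This defines a $G$-map $r_{xy}\colon O_y\to O_x$, and $r_{xz}=r_{xy}r_{yz}$ for all $z$ close enough to $y$.

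Given a Mackey functor $M$, define a section of $\ul M$ over an open set to be a family of elements $m_x\in M(O_x)$ such that, for each $x$, we have $m_y=r_{xy}^*m_x$ for all $y$ near $x$. This is a sheaf, and its stalk at $x$ is $M(O_x)$. It is locally constant on strata, because $r_{xy}$ is bijective when $x$ and $y$ lie in the same stratum. The functor $M\mapsto\ul M$ is exact, so it extends to a triangulated functor
\[\cD\to D^b_{\cS}(V/G,\kk),\qquad E\mapsto\ul E.\]
Every transitive parabolic set is isomorphic to some $O_x$. Hence $\ul E=0$ implies $E=0$.

Let $q_H\colon V^H\to V/G$ be the natural finite map. Its fibre over $x$ is $O_x^H$. A section of $\ul{D_H^N}$ over an open set is thus an $N$-valued function on the preimage of that set in $V^H$, and the compatibility condition says that the function is locally constant. So the sheaf complex of $D_H^N[d_H]$ is
\[\cI_H^N:=q_{H*}N_{V^H}[d_H].\]

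\begin{lemma}\label{lem:stalks}
Let $Q$ be parabolic. The complexes $j_Q^*\cI_H^N$ and $j_Q^!\cI_H^N$ vanish unless $Q$ contains a conjugate of $H$. In that case they are local systems placed in degrees $-d_H$ and $d_H-2d_Q$ respectively. In particular, $\cI_H^N$ is the intersection complex of the local system on $\Sigma_H$ given by the $W_H$-module $\Map(W_H,N)$.
\end{lemma}

\begin{proof}
The set $q_H^{-1}(\Sigma_Q)$ is the disjoint union of the $V_{Q'}^\circ$ over the conjugates $Q'$ of $Q$ that contain $H$. It is a finite covering of $\Sigma_Q$, and a complex submanifold of $V^H$ of codimension $d_H-d_Q$. The first two statements follow by base change along $q_H$. If $Q$ properly contains a conjugate of $H$, then $-d_H<-d_Q<d_H-2d_Q$. These are the strict inequalities that characterize the intermediate extension.
\end{proof}

\subsection{Comparing extensions}
Put $c=2$ if \eqref{gap} holds, and $c=1$ otherwise. In both cases $d_H-d_K\ge c$ for parabolic $H\subsetneq K$.

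\begin{proposition}\label{prop:compare}
For all parabolic $H,K$ and all $N$, the map
\[\Hom_{\cD}(D_H^\kk[d_H],D_K^N[d_K+n])\longrightarrow\Hom(\cI_H^\kk,\cI_K^N[n])\]
is bijective for $n<c$ and injective for $n=c$.
\end{proposition}

\begin{proof}
If $H$ and $K$ are conjugate we may take them equal. For $n=c$ the source is zero by Lemma \ref{lem:ext}, so let $n<c$.

The complex $R\Hom(\cI_H^\kk,\cI_K^N)$ has a finite filtration whose graded pieces are the complexes $R\Hom(j_Q^*\cI_H^\kk,j_Q^!\cI_K^N)$, one for each stratum. By Lemma \ref{lem:stalks}, such a piece is zero unless $Q$ contains conjugates of both $H$ and $K$, and it lies in degrees at least
\[(d_H-d_Q)+(d_K-d_Q).\]
This number is at least $c$ unless $H$, $K$ and $Q$ are all conjugate. So when $H$ and $K$ are not conjugate the target is zero, and so is the source, by Lemma \ref{lem:ext}(1).

When $H=K$, the same bound shows that restriction to $\Sigma_H$, which is open in the support, is an injection
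\[\Hom(\cI_H^\kk,\cI_H^N[n])\hookrightarrow\Hom(j_H^*\cI_H^\kk,j_H^*\cI_H^N[n])=\HH^n(V_H^\circ;\Map(W_H,N)).\]
The equality is adjunction for the covering $V_H^\circ\to\Sigma_H$. For $n<0$ all groups vanish. The case $n=1$ arises only under \eqref{gap}. Then the last group vanishes since $V_H^\circ$ is simply connected, and the source of our map vanishes by Lemma \ref{lem:ext}(3). For $n=0$, the composite of our map with this injection is evaluation on $\delta$ in the stalk at a point of $\Sigma_H$. It is bijective by Lemma \ref{lem:ext}(2), so our map is bijective as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Milnor fibres and tilting complexes}\label{sec:tilting}
%%%%%%%%%%%%%%%%%%%

Condition \eqref{gap} is not used in this section.

\subsection{Moore complexes}

\begin{definition}
Let $\nu\colon H\mapsto\nu_H$ be an integer-valued function on the conjugacy classes of parabolic subgroups. A bounded complex $A$ in $\cB$ is a \emph{Moore complex of type $\nu$} if, for each parabolic $H$, the cohomology of $\phi^HA$ is a nonzero free abelian group $L_H$ concentrated in degree $-\nu_H$.
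\end{definition}

As $\phi^HA$ is a bounded complex of free abelian groups, it is then homotopy equivalent to $L_H[\nu_H]$. The object $\pt$ is a Moore complex of type $0$. We need Moore complexes of type $d\colon H\mapsto d_H$.

Let $Y$ be a finite simplicial complex with a $G$-action whose point stabilizers are parabolic. Replace it by its barycentric subdivision. The vertices of each simplex then have a $G$-invariant order, and the $i$-simplices form a parabolic set $Y_i$. Alternating sums of face maps give a complex
\[A(Y)=(\cdots\to Y_1\to Y_0\to\pt)\]
in $\cB$, with $\pt$ in degree $0$. It satisfies $\HH^{-i}(\phi^HA(Y))=\widetilde{\HH}_{i-1}(Y^H;\Z)$. Every compact smooth $G$-manifold with boundary has an equivariant triangulation \cite{Ill}, so the construction applies to such manifolds when their stabilizers are parabolic.

\begin{proposition}\label{prop:milnor}
There is a polynomial $f$ as in Definition \ref{def:algebras}. For any such $f$, of degree $m$, let
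\[Y_f=\{v\in V: f(v)=t,\ \|v\|\le1\}\qquad(0<t\ll1)\]
be its Milnor fibre. For every subgroup $Q\subset G$, the reduced homology of $Y_f^Q$ is free of rank $(m-1)^{\dim V^Q}$ and lies in degree $\dim V^Q-1$. In particular $A_f=A(Y_f)$ is a Moore complex of type $d$.
\end{proposition}

\begin{proof}
Let $m\ge2$ be a multiple of $|G|$. For $v\ne0$ there is a linear form $\ell$ with no zero on the orbit of $v$, and the invariant $\prod_{g\in G}(g\ell)^{m/|G|}$ is nonzero at $v$. So the invariants of degree $m$ form a linear system on $\mathbb P(V)$ without base points. By Bertini's theorem a general member is smooth, which means that it has no critical point in $V\smallsetminus0$.

Now let $f$ be any polynomial as in the definition. At a point $v\in V^Q$ the form $df_v$ is $Q$-invariant, so it vanishes on $(V^Q)^\perp$. Hence $0$ is also the only critical point of $f|_{V^Q}$, and $Y_f^Q$ is the Milnor fibre of this restriction. The Milnor fibre of a form of degree $m$ in $e\ge1$ variables with an isolated critical point is homotopy equivalent to a bouquet of $(m-1)^e$ spheres of dimension $e-1$ \cite{Mil,MO}. If $V^Q=0$, then $Y_f^Q$ is empty and its reduced homology is $\Z$ in degree $-1$.
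\end{proof}

\begin{example}\label{ex:moore}
Smaller Moore complexes of type $d$ are often available.
\begin{enumerate}
\item Let $U$ be a half of $V$. A subgroup is a stabilizer in a representation exactly when every larger subgroup has a smaller fixed space, so $U$ and $V$ have the same stabilizers. The unit sphere $S(U)$ gives a Moore complex of type $d$ with every $L_H$ of rank one.
\item Let $\Gamma\subset\SL_2(\C)$ be finite and nontrivial, and let $G=\Gamma\wr\fS_n$ act on $(\C^2)^n$. Let $Y$ be the $n$-fold join of a connected Cayley graph of $\Gamma$ that contains a cycle and on which $\Gamma$ acts freely. Its stabilizers are parabolic, and $Y^H$ is a join of $d_H/2$ copies of the graph. So $A(Y)$ is a Moore complex of type $d$.
\end{enumerate}
\end{example}

Recall that a bounded complex $T$ of finitely generated projective modules over a ring $R$ is \emph{tilting} if $\Hom(T,T[n])=0$ for $n\ne0$, and if $R\Hom(T,E)=0$ implies $E=0$ in the unbounded derived category of all $R$-modules. If $R$ is a $\kk$-algebra that is finite as a $\kk$-module, Rickard's theorem \cite{Ric1}, \cite[\S9]{Kel} then gives an equivalence
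\[R\Hom(T,-)\colon D^b(\rmod R)\xrightarrow{\ \sim\ }D^b(\rmod\End(T)).\]
It matches perfect complexes, so it and its inverse have bounded cohomological amplitude.

\begin{theorem}\label{thm:tilting}
Let $A$ be a Moore complex and put $\Lambda_A=\End_{K^b(\cB)}(A\times\Omega)$.
\begin{enumerate}
\item The ring $\Lambda_A$ is free of finite rank over $\Z$, and $P_{A\times\Omega}$ is a tilting complex with endomorphism ring $\Lambda_A\otimes\kk$.
\item If every $L_H$ has rank one, then evaluation $A^\vee\times A\to\pt$ induces a quasi-isomorphism $M(\pt)\to M(A^\vee\times A)$ for each Mackey functor $M$. Moreover $a\mapsto1_A\times a$ is an isomorphism $\mu\to\Lambda_A$.
\end{enumerate}
\end{theorem}

We prove this after three lemmas. The last two will be used again in Section \ref{sec:proof}.

\subsection{D\'evissage}

\begin{lemma}\label{lem:minimal}
Let $A$ be a Moore complex of type $\nu$. Let $E$ be a complex of Mackey functors, not necessarily bounded or finitely generated. Let $H$ be parabolic, and suppose that $E(G/K)$ is acyclic for all parabolic $K\subsetneq H$. Then
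\[\HH^n(E(A\times G/H))\cong\Hom_\Z\bigl(L_H,\HH^{n-\nu_H}(E(G/H))\bigr).\]
Consequently, a complex $E$ is acyclic as soon as $E(A\times\Omega)$ is.
\end{lemma}

\begin{proof}
We have $E(A\times G/H)=(\Res_HE)(\res A)$. By hypothesis $\HH^j(\Res_HE)\cong C^{N_j}$, where $N_j=\HH^j(E(G/H))$. The complex $C^{N_j}(\res A)=\Hom_\Z(\phi^HA,N_j)$ has cohomology $\Hom_\Z(L_H,N_j)$, concentrated in degree $\nu_H$. The spectral sequence of the double complex converges because $A$ is bounded, and its second page has a single column. This gives the formula. The last statement follows by induction on $|H|$, since each $L_H$ is free and nonzero.
\end{proof}

For a Moore complex $A$, put
\[\cH_A=\{E\in\cD:\HH^n(E(A\times\Omega))=0\text{ for }n\ne0\}.\]
If $P_{A\times\Omega}$ is tilting, this is the heart of a bounded $t$-structure on $\cD$, and the functors
\[\Phi_H(E)=\HH^0(E(A\times G/H))\]
are exact on it. This is trivially so for $A=\pt$, where $\cH_A=\Mack$.

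\begin{lemma}\label{lem:devissage}
Let $A$ be a Moore complex of type $\nu$ such that $P_{A\times\Omega}$ is tilting. Then the objects $I_H^N=D_H^N[\nu_H]$ lie in $\cH_A$. Every object of $\cH_A$ is an iterated extension of quotients of objects $(I_H^\kk)^{\oplus m}$. It is also an iterated extension of subobjects of objects $I_H^N$.
\end{lemma}

\begin{proof}
Since $\phi^H$ is monoidal, for each parabolic set $X$ we have
\begin{equation}\label{eq:PhiI}
I_H^N(A\times X)\simeq\Hom_\Z(L_H\otimes\Z[X^H],N),
\end{equation}
placed in degree zero. So $I_H^N\in\cH_A$, and $N\mapsto I_H^N$ is an exact functor to $\cH_A$. In particular $I_H^N$ is a quotient of some $(I_H^\kk)^{\oplus m}$.

List representatives $H_1,\dots,H_r$ of the conjugacy classes of parabolic subgroups in order of increasing size. Let $\cH_i\subset\cH_A$ be the Serre subcategory on which $\Phi_{H_j}$ vanishes for all $j<i$. Thus $\cH_1=\cH_A$ and $\cH_{r+1}=0$. We prove both claims for $E\in\cH_i$ by descending induction on $i$.

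Write $H=H_i$. By \eqref{eq:PhiI}, every $I_H^N$ lies in $\cH_i$. Apply Lemma \ref{lem:minimal} successively to $H_1,\dots,H_i$. It shows that $E(G/H_j)$ is acyclic for $j<i$, and that the cohomology $N$ of $E(G/H)$ is concentrated in degree $-\nu_H$. Hence $\Res_HE\cong C^N[\nu_H]$ and $\Ind_H\Res_HE\cong I_H^N$. The two adjunctions give maps
\[\epsilon\colon I_H^N\to E,\qquad \eta\colon E\to I_H^N.\]
By the triangle identities, $\Res_H\epsilon$ has a right inverse and $\Res_H\eta$ has a left inverse. The functor $\Phi_H$ factors through $\Res_H$, so it kills the cokernel of $\epsilon$ and the kernel of $\eta$. These two objects therefore lie in $\cH_{i+1}$, and the inductive hypothesis applies to them.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $F\colon\cD_1\to\cD_2$ be a triangulated functor between categories with bounded $t$-structures. Let $\cH$ be the heart of $\cD_1$, and assume that $F(\cH)\subset\cD_2^{[-r,r]}$ for some $r$. Let $\cL,\cR\subset\cH$ be classes of objects that $F$ sends into the heart of $\cD_2$. Assume that each object of $\cH$ is an iterated extension of quotients of objects of $\cL$, and also of subobjects of objects of $\cR$.
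\begin{enumerate}
\item The functor $F$ is $t$-exact.
\item Call a pair $(E,E')$ in $\cH$ \emph{$s$-good} if
\[\Hom(E,E'[n])\to\Hom(FE,FE'[n])\]
is bijective for $n<s$ and injective for $n=s$. If $c\ge0$ and all pairs in $\cL\times\cR$ are $c$-good, then all pairs in $\cH$ are $c$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider exact sequences $0\to J\to L\to Q\to0$ in $\cH$ with $L\in\cL$.

(1) Suppose that $F(\cH)\subset\cD_2^{\le s}$ with $s\ge1$. The triangle $FL\to FQ\to FJ[1]$ shows that $FQ\in\cD_2^{\le s-1}$. Taking extensions gives $F(\cH)\subset\cD_2^{\le s-1}$. By induction $F(\cH)\subset\cD_2^{\le0}$. The dual argument with $\cR$ gives $F(\cH)\subset\cD_2^{\ge0}$.

(2) By the four lemma, being $s$-good is preserved by extensions in either variable. By (1), every pair is $(-1)$-good. Fix $E'\in\cR$, and suppose that $(E,E')$ is $s$-good for all $E\in\cH$, where $s<c$. With $h^n=\Hom(-,E'[n])$, compare the exact sequence
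\[h^{n-1}(L)\to h^{n-1}(J)\to h^n(Q)\to h^n(L)\to h^n(J)\]
with its counterpart in $\cD_2$. The comparison map is surjective on $h^{s-1}(J)$ and $h^s(L)$, and injective on $h^s(J)$ and $h^{s+1}(L)$. By the four lemma it is surjective on $h^s(Q)$ and injective on $h^{s+1}(Q)$. So $(Q,E')$ is $(s+1)$-good, and hence so is every $(E,E')$. By induction all pairs in $\cH\times\cR$ are $c$-good. Now fix $E\in\cH$ and apply the dual argument in the second variable.
\end{proof}

\subsection{Moore complexes are tilting}

\begin{proof}[Proof of Theorem \ref{thm:tilting}]
Let $B$ be a bounded complex in $\cB$ such that the cohomology of each $\phi^HB$ is free, possibly zero, and concentrated in degree zero. We claim that
\begin{equation}\label{eq:vanishing}
\HH^n(M(B))=0\quad\text{for all }M\in\Mack\text{ and }n\ne0.
\end{equation}
This holds for $M=D_H^N$, since $D_H^N(B)=\Hom_\Z(\phi^HB,N)$. By Lemma \ref{lem:devissage} for the Moore complex $\pt$, we may apply Lemma \ref{lem:comparison}(1) to the functor $E\mapsto E(B)$ from $\cD$ to $D^b(\rmod\kk)$, with the standard $t$-structures. The claim follows.

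The complex $B=A^\vee\times A$ is of this kind, because $\phi^HB\simeq L_H^*\otimes L_H$. Let $\mathcal E$ be the endomorphism complex of $A\times\Omega$ in $\cB$. It is a bounded complex of finitely generated free abelian groups, and duality in $\cB$ gives
\[\mathcal E\otimes\kk\cong P_{\Omega\times\Omega}(A^\vee\times A).\]
By \eqref{eq:vanishing}, this complex has cohomology only in degree zero, for every $\kk$. The cases $\kk=\Z$ and $\kk=\mathbb F_p$ show that $\Lambda_A=\HH^0(\mathcal E)$ is free and that $\mathcal E$ is homotopy equivalent to it. Now $\mathcal E\otimes\kk$ computes the graded endomorphisms of $P_{A\times\Omega}$. Together with the last statement of Lemma \ref{lem:minimal}, this proves (1).

If each $L_H$ has rank one, then evaluation $A^\vee\times A\to\pt$ becomes a quasi-isomorphism under every $\phi^H$. Let $B$ be its cone. We may apply \eqref{eq:vanishing} to both $B$ and $B[1]$, so $M(B)$ is acyclic for all $M$. This is the first statement of (2). For $M=P_{\Omega\times\Omega}$ and $\kk=\Z$, the map $M(\pt)\to\HH^0(M(A^\vee\times A))$ is the ring homomorphism $a\mapsto1_A\times a$, which gives the second.
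\end{proof}

\begin{remark}
The rank of $\Lambda_A$ is the Euler characteristic of $\mathcal E$, and $\cB(X,X')$ has rank $\sum_H|(X\times X')^H/W_H|$, summed over conjugacy classes of parabolic subgroups. If $f$ has degree $m$, then Burnside's lemma and Proposition \ref{prop:milnor} give
\[\operatorname{rk}\Lambda_f=\sum_H\frac1{|W_H|}\sum_{w\in W_H}\Bigl((m-1)^{\dim V^{\langle H,w\rangle}}\,\bigl|\Omega^{\langle H,w\rangle}\bigr|\Bigr)^2.\]
\end{remark}

%%%%%%%%%%%%%%%%%%%
\section{Proof of the equivalence}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{thm:equivalence}
Let $A$ be any Moore complex of type $d$. Then $E\mapsto\ul E$ is $t$-exact for the $t$-structure with heart $\cH_A$ and the perverse $t$-structure. The induced functor $\cH_A\to\Perv_{\cS}(V/G,\kk)$ is fully faithful, and it is an equivalence if \eqref{gap} holds.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:tilting}, $\cH_A$ is the heart of a bounded $t$-structure, and its objects have ordinary cohomology in a fixed finite range of degrees. Their sheaf complexes therefore have perverse cohomology in a fixed finite range.

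Let $\cL$ consist of the objects $(D_H^\kk[d_H])^{\oplus m}$, and $\cR$ of the objects $D_H^N[d_H]$. The hypotheses of Lemma \ref{lem:comparison} hold by Lemmas \ref{lem:devissage} and \ref{lem:stalks}. All pairs in $\cL\times\cR$ are $c$-good by Proposition \ref{prop:compare}. So the functor is $t$-exact and all pairs in $\cH_A$ are $c$-good. As $c\ge1$, it is fully faithful on $\cH_A$. In particular, its essential image contains the image of any morphism between two of its objects.

Now assume \eqref{gap}. Then $c=2$, so the functor is bijective on $\Ext^1$ and its essential image is closed under extensions. Every perverse sheaf is an iterated extension of intersection complexes of local systems on strata. Since $\pi_1(\Sigma_H)=W_H$, it remains to consider $\IC(\Sigma_H,N)$ for a finitely generated $\kk[W_H]$-module $N$. There are maps of $W_H$-modules
\[\Map(W_H,\kk)^{\oplus m}\twoheadrightarrow N\hookrightarrow\Map(W_H,N).\]
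Intermediate extension preserves surjections and injections. By Lemma \ref{lem:stalks}, $\IC(\Sigma_H,N)$ is thus the image of a morphism $(\cI_H^\kk)^{\oplus m}\to\cI_H^N$. So it lies in the essential image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intrinsic}]
Let $A=A_f$, and let $(\cD_A^{\le0},\cD_A^{\ge0})$ be its $t$-structure. By Theorem \ref{thm:equivalence} it suffices to show that the two conditions in \eqref{eq:perverse} describe $\cD_A^{\le0}$ and $\cD_A^{\ge0}$.

The first condition says that $\ul E\in{}^pD^{\le0}$. This is equivalent to $E\in\cD_A^{\le0}$, since $E\mapsto\ul E$ is $t$-exact and kills no nonzero object.

The second says that $\Hom(D_H^\kk[d_H],E[n])=0$ for all $H$ and all $n<0$. This holds if $E\in\cD_A^{\ge0}$. Otherwise let $E_0\in\cH_A$ be the lowest nonzero cohomology object of $E$, in degree $n<0$. Then
\[\Hom(D_H^\kk[d_H],E[n])=\Hom(D_H^\kk[d_H],E_0),\]
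and this is nonzero for some $H$ by Lemma \ref{lem:devissage}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any Moore complex $A$ of type $d$, Theorems \ref{thm:equivalence} and \ref{thm:tilting} and Rickard's theorem give
\[\Perv_{\cS}(V/G,\kk)\simeq\cH_A\simeq\rmod(\Lambda_A\otimes\kk),\qquad D^b(\rmod(\Lambda_A\otimes\kk))\simeq\cD.\]
Taking $A=A_f$ proves (1) and (2). If $U$ is a half of $V$, take $A=A(S(U))$ as in Example \ref{ex:moore}(1). Then $\Lambda_A\cong\mu$ by Theorem \ref{thm:tilting}(2), which proves (3).
\end{proof}

In the last case all stalks can be read off from the Mackey functor.

\begin{corollary}\label{cor:stalks}
Assume \eqref{gap}, let $U$ be a half of $V$, and put $A=A(S(U))$. The perverse sheaf corresponding to a Mackey functor $M$ is the sheaf complex of $M(A^\vee\times-)$. Its stalk cohomology in degree $-i$ at a point of $\Sigma_H$ is the reduced Bredon homology $\widetilde{\HH}^H_i(S^U;\Res_HM)$ of the one-point compactification of $U$.
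\end{corollary}

\begin{proof}
The equivalence $\cH_A\simeq\Mack$ sends $E$ to $\HH^0(E(A\times-))$. Let $E=M(A^\vee\times-)$. Theorem \ref{thm:tilting}(2), applied to $M(-\times X)$, gives a quasi-isomorphism $M(X)\to E(A\times X)$ that is natural in $X$. So $E$ lies in $\cH_A$ and corresponds to $M$. The stalk of $\ul E$ on $\Sigma_H$ is $(\Res_HM)(\res A^\vee)$, which is the reduced Bredon chain complex of $S^U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Necessity of the hypotheses}\label{sec:sharp}
%%%%%%%%%%%%%%%%%%%

In this section $\kk$ is a field, and we prove the three parts of Theorem \ref{thm:sharp}.

\subsection{Strata of codimension one}
One direction of (1) is Theorem \ref{thm:main}(1). For the other, suppose that $H\subsetneq K$ are parabolic and $d_H-d_K=1$. Let $\ell$ be a linear form on $V^H$ with kernel $V^K$. The product $\prod_{w\in W_H}w\ell$ defines a map $\Sigma_H\to\C^\times$. It has degree $|W_H|$ on the loop $\theta\mapsto e^{i\theta}v$, for $v\in V_H^\circ$. So $\pi_1(\Sigma_H)$ surjects onto $\Z$. Over any field, $\Z$ has infinitely many irreducible finite-dimensional representations. Hence there are infinitely many simple perverse sheaves, whereas a finite-dimensional algebra has finitely many simple modules. \qed

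\subsection{The quaternion group}
In the situation of (2), the parabolic subgroups are $1$ and $G$. The spaces of maps between $P_{G/1}$ and $P_{\pt}$ have dimensions $8,1,1,2$. Every indecomposable projective Mackey functor is a summand of one of these two, so all Cartan numbers of $\mu\otimes\kk$ are at most $8$.

The Cayley graph for two generators gives a Moore complex
\[A=(G\sqcup G\to G\to\pt)\]
of type $d$, with $L_G=\Z$ and $L_1$ of rank $16-8+1=9$. The category $\cH_A\simeq\Perv_{\cS}(\C^2/G,\kk)$ has two simple objects, one for each stratum, and both have endomorphism ring $\kk$. The object $T_1=P_{G/1}[2]$ is projective in $\cH_A$, since $P_{A\times G/1}\cong T_1^{\oplus9}$. It is indecomposable, since its endomorphism ring $\kk[G]$ is local. Let $T_2$ be the other indecomposable projective.

The projective object $P_A$ satisfies $\Hom(T_1,P_A)=L_1\otimes\kk$. This is the kernel of a surjection from $\kk[G]^2$ to the augmentation ideal $J$. As $\dim J/J^2=2$, the kernel lies in the radical of $\kk[G]^2$. Free $\kk[G]$-modules are injective, so the kernel has no nonzero free summand. Thus $T_1$ is not a summand of $P_A$, and $P_A\cong T_2^{\oplus m}$. Since $\Hom(P_A,D_G^\kk)=\kk$, we have $m=1$. So $\dim\Hom(T_1,T_2)=9$ is a Cartan number of $\cH_A$, and the categories are not equivalent. \qed

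\subsection{The obstruction in the Dade group}
For (3) we use three known results about a finite $p$-group $G_p$. Let $\Psi$ be Bouc's homomorphism from the integer-valued functions on conjugacy classes of subgroups of $G_p$ to the Dade group of capped endo-permutation $\kk[G_p]$-modules.
\begin{itemize}
\item Let $Y$ be a finite $G_p$-CW-complex such that, for each subgroup $Q$, the reduced homology $\widetilde{\HH}_*(Y^Q;\kk)$ is nonzero in exactly one degree $\nu(Q)-1$. Then $\widetilde{\HH}_{\nu(1)-1}(Y;\kk)$ is a capped endo-permutation module of class $\Psi(\nu)$ \cite[\S1]{Yal}; see also \cite{Miller}.
\item The kernel of $\Psi$ is the group of Borel--Smith functions \cite{BY}.
\item A nonnegative, order-reversing Borel--Smith function has the form $Q\mapsto\dim_\R U^Q$ for a real representation $U$ of $G_p$ \cite{DH}, \cite[\S III.5]{tD}.
\end{itemize}

Let $G_p$ be a Sylow $p$-subgroup of $G$, and suppose that an equivalence as in (3) exists. Then $P_{\pt}$ corresponds to a projective perverse sheaf of generic rank one. On the other hand, the sheaf complex of $P_{A_f\times\Omega}$ is a projective generator. Its monodromy on the open stratum is $L\otimes\kk[\Omega]$, where $L$ is the reduced homology of $Y_f$ over $\kk$. So some one-dimensional $G$-module is a summand of $L\otimes\kk[\Omega]$.

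Restrict to $G_p$. The one-dimensional module becomes trivial, and $L\otimes\kk[\Omega]$ becomes a sum of modules induced from restrictions of $L$. The trivial module of a $p$-group is not a summand of a module induced from a proper subgroup. By the Krull--Schmidt theorem, it is therefore a summand of $L|_{G_p}$.

By Proposition \ref{prop:milnor}, the first result above applies to $Y_f$ with $\nu(Q)=\dim_\C V^Q$. An endo-permutation module with a trivial summand has class zero, so $\Psi(\nu)=0$. The other two results now give a half of $V|_{G_p}$.

Conversely, if $G=G_p$ and $V$ has a half, the equivalence of Theorem \ref{thm:main}(3) has the required property, by Corollary \ref{cor:stalks} with $H=1$. \qed

%%%%%%%%%%%%%%%%%%%
\section{The symmetrization, slice and vanishing cycle functors}\label{sec:functors}
%%%%%%%%%%%%%%%%%%%

We finish by describing geometrically the module attached to a perverse sheaf. Let $H=G_v$ be parabolic. There are two natural maps from $V/H$ to $V/G$. One is the projection $\sigma_H$. The other is the open embedding $\omega_H$ induced by $u\mapsto v+\varepsilon u/(1+\|u\|)$, for small $\varepsilon>0$.

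\begin{proposition}\label{prop:functors}
There are natural isomorphisms
\[\ul{\Ind_HE'}\cong\sigma_{H*}\ul{E'},\qquad \ul{\Res_HE}\cong\omega_H^*\ul E.\]
If $Y\subset V$ is a compact, $G$-stable, equivariantly triangulated subset, then
\[\HH^n(E(A(Y)\times G/H))\cong\HH^n(V/H,Y/H;\omega_H^*\ul E).\]
\end{proposition}

\begin{proof}
As an $H$-set, $O_x$ is the disjoint union of the $H$-orbits $O_y$ for $y\in\sigma_H^{-1}(x)$. Also $O_{\omega_H(y)}=G\times_HO_y$. These identifications are compatible with the nearest-point maps, which gives the first two isomorphisms. By the second of them, we may assume that $H=G$ in the last statement.

Label each vertex of the barycentric subdivision of $Y$ by the dimension of the simplex of which it is the barycentre. Cover $Y/G$ by one open set for each label, namely the image of the union of the open stars of the vertices with that label. An intersection of $i+1$ of these sets is a disjoint union of open stars of cells of the regular cell complex $Y/G$, one for each orbit $O\subset Y_i$ with those labels. For a Mackey functor $M$, the sheaf $\ul M$ is constant on cells. Its cohomology on such a star is therefore the stalk $M(O)$, in degree zero. So the \v Cech complex is $M(Y_0)\to M(Y_1)\to\cdots$, and it computes $R\Gamma(Y/G,\ul M)$.

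Since the stratification is conical, $R\Gamma(V/G,\ul M)=M(\pt)$. Hence $M(A(Y))$ computes the relative cohomology. All of this is functorial in $M$, so it extends to bounded complexes.
\end{proof}

Assume \eqref{gap}. The equivalences of Theorem \ref{thm:main} are then given by
\[\cF\longmapsto\bigoplus_H\HH^0(V/H,Y/H;\omega_H^*\cF).\]
In part (1) we have $Y=Y_f$, and the summands are the vanishing cycles of $f$ at the origin. In part (3), for $V=\fh\oplus\fh^*$, we have $Y=S(\fh)$. The summands are then the costalks at the origin of the restrictions to $\fh/H$, that is, hyperbolic restrictions. For $S^n(\C^2)$ these are the functors $\Phi_\lambda$ of \cite[\S4]{BM}. By Yoneda's lemma, our projective objects are in that case the sheaves $\cF_\lambda$ constructed there from Hilbert schemes.

Finally, $\Ind_H$ and $\Res_H$ preserve the hearts defined by $A$ and $\res A$, because $\ind(\res A\times Z)\cong A\times\ind Z$ and $\res(A\times X)=\res A\times\res X$. Condition \eqref{gap} is inherited by $H$. Hence $\sigma_{H*}$ and $\omega_H^*$ are biadjoint on perverse sheaves, which extends the biadjunction of \cite[\S3.4]{BM} to every symplectic quotient singularity.

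\begin{thebibliography}{BHKS}

\bibitem[Ach]{Achar} P.~N. Achar, \emph{Perverse sheaves and applications to representation theory}, Math. Surveys Monogr. 258, Amer. Math. Soc., 2021.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bel]{Bel} G.~Bellamy, \emph{On singular Calogero--Moser spaces}, Bull. Lond. Math. Soc. \textbf{41} (2009), 315--326.

\bibitem[BY]{BY} S.~Bouc and E.~Yal\c{c}{\i}n, \emph{Borel--Smith functions and the Dade group}, J. Algebra \textbf{311} (2007), 821--839.

\bibitem[BM]{BM} T.~Braden and C.~Mautner, \emph{Perverse sheaves on symmetric products of the plane}, arXiv:2208.14351.

\bibitem[Bre]{Bre} G.~E. Bredon, \emph{Equivariant cohomology theories}, Lecture Notes in Math. 34, Springer, 1967.

\bibitem[BHKS]{BHKS} V.~Burghardt, P.~Hu, I.~Kriz and P.~Somberg, \emph{Perverse Mackey functors}, preprint.

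\bibitem[tD]{tD} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem[DH]{DH} R.~M. Dotzel and G.~C. Hamrick, \emph{$p$-group actions on homology spheres}, Invent. Math. \textbf{62} (1981), 437--442.

\bibitem[GK]{GK} V.~Ginzburg and D.~Kaledin, \emph{Poisson deformations of symplectic quotient singularities}, Adv. Math. \textbf{186} (2004), 1--57.

\bibitem[Ill]{Ill} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem[KS]{KS} M.~Kapranov and V.~Schechtman, \emph{PROBs and perverse sheaves I. Symmetric products}, arXiv:2102.13321.

\bibitem[KSSY]{KSSY} M.~Kapranov, V.~Schechtman, O.~Schiffmann and J.~Yuan, \emph{The Langlands formula and perverse sheaves}, arXiv:2412.01638.

\bibitem[Kel]{Kel} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

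\bibitem[Mlr]{Miller} S.~K. Miller, \emph{The classification of endotrivial complexes}, arXiv:2403.04088.

\bibitem[Mil]{Mil} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Stud. 61, Princeton Univ. Press, 1968.

\bibitem[MO]{MO} J.~Milnor and P.~Orlik, \emph{Isolated singularities defined by weighted homogeneous polynomials}, Topology \textbf{9} (1970), 385--393.

\bibitem[Ric1]{Ric1} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem[Ric2]{Ric2} J.~Rickard, \emph{Splendid equivalences: derived categories and permutation modules}, Proc. London Math. Soc. (3) \textbf{72} (1996), 331--358.

\bibitem[TW]{TW} J.~Th\'evenaz and P.~Webb, \emph{The structure of Mackey functors}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1865--1961.

\bibitem[Wal]{Wall} C.~T.~C. Wall, \emph{A note on symmetry of singularities}, Bull. London Math. Soc. \textbf{12} (1980), 169--175.

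\bibitem[Wil]{Wil} D.~Wilson, \emph{On categories of slices}, arXiv:1711.03472.

\bibitem[Yal]{Yal} E.~Yal\c{c}{\i}n, \emph{Equivariant Moore spaces and the Dade group}, Adv. Math. \textbf{309} (2017), 209--237.

\end{thebibliography}

\end{document}
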